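\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bands of extended modes in aperiodic waveguide loop networks: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of waveguide loops whose Fibonacci array carries a continuous band of extended modes. The loops may contain any number of segments, of any lengths. Bands exist if and only if one loop has $m$ segments of length $a$ and $n$ of length $b$, and the other has $n$ of length $a$ and $m$ of length $b$. For such a pair we obtain the bands and the transmission coefficient in closed form. Throughout the bands there is a mode with the same intensity at every node. For every other pair the extended modes of the Fibonacci array are isolated, and the transmission integrated over any finite window tends to zero with the system size. The same criterion for bands holds for every ordering of two loops that is not eventually periodic. The proof that no other pair exists is arithmetic, and uses the fact that the numbers of segments are integers.
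\end{abstract}
\pacs{42.25.Bs, 42.82.Et, 61.44.Br, 72.15.Rn}
\maketitle

\section{Introduction}

Networks of one dimensional waveguides are among the simplest photonic band gap systems. Their gaps come from interference in closed loops, so no dielectric contrast is needed. Networks of coaxial cables have been used to observe the localization of electromagnetic waves \cite{zhang98} and to measure the spectra of Fibonacci serial loop structures \cite{aynaou}.

\vskip .2in
Sengupta and Chakrabarti \cite{sc} studied a Fibonacci array of two kinds of loops in the model of Zhang and Sheng \cite{zs}. They found that at specially tuned wave vectors the intensity at the nodes is periodic, so that the array carries an extended mode. Isolated modes of this kind occur in aperiodic chains when the transfer matrices of the building blocks commute \cite{bg,macia}. It was later found that in certain tight binding lattices a relation between the hopping integrals makes the matrices commute at all energies, which produces whole bands \cite{pal,nandy}. These conditions are sufficient ones, and they need adjustable hopping integrals. In a network of identical cables only the lengths and the numbers of segments can be chosen. There, Pistol \cite{pistol} observed that loops can be permuted without changing the spectrum if they have the same number of segments and each is equilateral. Such an array acts as a uniform line.

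\vskip .2in
In the opposite direction, Damanik, Fang and Sukhtaiev \cite{dfs} proved that certain equilateral aperiodic networks have spectrum of zero measure. Band and Sofer \cite{bs} recently proved this for chains of general tiles, for a class of orderings that includes the Fibonacci one. They assume, among other things, that the shortest edge at the entrance of a tile is unique and differs from tile to tile. This excludes loops with repeated or shared shortest segments, which are typical of Ref.~\cite{sc}. These results do not decide whether an aperiodic array of loops that scatter internally can have bands, nor which loops would give them.

\vskip .2in
We answer both questions. There is exactly one family of pairs with bands, which we call {\it conjugate} loops. Its simplest non-equilateral member consists of a loop with segments $(a,a,b)$ and a loop with segments $(a,b,b)$. For these pairs the isolated extended modes of Ref.~\cite{sc} are replaced by continuous bands, which for irrational $a/b$ cover more than half of the wave vector axis. No other pair has bands, whatever the numbers and lengths of its segments. The new results are this family and the proof that it is the only one. The passage from non-commuting matrices to vanishing transmission adapts known methods \cite{kotani,bp,remling}, and we give it in full.

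\vskip .2in
Section II sets up the model. Section III treats the band structure, the transmission coefficient and the isolated resonances, in that order.

\section{The model and the method}

A loop $X$ is a finite, non-empty set of waveguide segments joining two nodes. It has $m_X(a)$ segments of length $a$, and $\mu_X=\sum_a m_X(a)$ segments in all. Loops $\omega_1,\omega_2,\dots$ are joined in series, with $\omega_j$ between the nodes $j-1$ and $j$. The wave obeys $\psi''+k^2\psi=0$ on each segment. At each node $\psi$ is continuous and the outgoing derivatives sum to zero. We define
\begin{equation}
C_X(k)=\sum_a m_X(a)\cot ka,\qquad S_X(k)=\sum_a \frac{m_X(a)}{\sin ka}.
\end{equation}
We call $k>0$ {\it regular} if $\sin ka\neq0$ for all lengths present and $S_X(k)\ne0$ for all loops present. The remaining values form a discrete set, and real wave vectors are taken to be regular from now on.

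\vskip .2in
Let $\psi_j$ be the amplitude at node $j$, and let $kJ_j$ be the sum of the forward derivatives on the segments leaving it to the right. By the node condition, $kJ_j$ is also the sum of the forward derivatives on the segments arriving from the left. On a segment of length $a$ the wave is $[\psi_{j-1}\sin k(a-x)+\psi_j\sin kx]/\sin ka$. Summing over the segments of $X=\omega_j$ gives
\begin{equation}
J_{j-1}=-C_X\psi_{j-1}+S_X\psi_j,\qquad J_j=-S_X\psi_{j-1}+C_X\psi_j .
\label{dn}
\end{equation}
Eliminating $J$ yields the difference equation of Refs.~\cite{zs,sc}. We keep $J$, so that each loop has its own transfer matrix:
\begin{equation}
\begin{pmatrix}\psi_j\\ J_j\end{pmatrix}=\mathbf M_X\begin{pmatrix}\psi_{j-1}\\ J_{j-1}\end{pmatrix},\qquad
\mathbf M_X=\frac1{S_X}\begin{pmatrix}C_X&1\\-F_X&C_X\end{pmatrix},\qquad \det\mathbf M_X=1.
\label{tm}
\end{equation}
Here
\begin{equation}
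F_X=S_X^2-C_X^2=\Big(\sum_a m_X(a)\tan\frac{ka}2\Big)\Big(\sum_a m_X(a)\cot\frac{ka}2\Big).
\label{F}
\end{equation}
In filter theory $\sqrt{F_X}$ is called the image admittance, and cascading sections of equal image admittance is a classical design principle \cite{zobel}. For two loops $A$ and $B$, direct multiplication gives
\begin{equation}
\mathbf M_A\mathbf M_B-\mathbf M_B\mathbf M_A=\frac{F_A-F_B}{S_AS_B}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{comm}
\end{equation}

\vskip .2in
We place the first $N$ loops between two semi-infinite waveguides and write $P_N=\mathbf M_{\omega_N}\cdots\mathbf M_{\omega_1}$. A wave incident from the left has $(\psi_0,J_0)=(1+r_N,\,i(1-r_N))$ and $(\psi_N,J_N)=(t_N,\,it_N)$. Solving these relations,
\begin{equation}
T_N=|t_N|^2=1-|r_N|^2=\frac4{2+\|P_N\|^2},
\label{T}
\end{equation}
where $\|P_N\|^2$ is the sum of the squares of the entries. We call $k$ {\it extended} if $\inf_N T_N(k)>0$. Equivalently, the matrices $P_N$ are bounded, so that no solution grows or decays along the array.

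\vskip .2in
Two different loops $A$ and $B$ are {\it conjugate} if there are lengths $a\ne b$ and integers $m>n\ge0$ such that
\begin{equation}
\begin{aligned}
&A \text{ consists of $m$ segments of length $a$ and $n$ of length $b$},\\
&B \text{ consists of $n$ segments of length $a$ and $m$ of length $b$}.
\end{aligned}
\label{conj}
\end{equation}
The case $n=0$ is the equilateral one of Ref.~\cite{pistol}.

\section{Results and discussion}

The results may be summarized as follows.

\vskip .1in
\noindent{\bf Theorem.} {\it Let $A$ and $B$ be different loops, arranged in a sequence $\omega$ that is not eventually periodic.
\begin{enumerate}
\item[(i)] $F_A$ and $F_B$ are the same function of $k$ if and only if $A$ and $B$ are conjugate.
\item[(ii)] Let the loops be conjugate, and put $F=F_A=F_B$. Every $k$ with $F(k)>0$ is extended, has $T_N\ge 4F/(1+F)^2$ for all $N$, and carries a mode with $|\psi_j|=1$ at all nodes. Where $F(k)<0$, $T_N$ decays exponentially.
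\item[(iii)] If the loops are not conjugate, then $\int_IT_N(k)\,dk\to0$ as $N\to\infty$, for every bounded interval $I\subset(0,\infty)$.
\item[(iv)] If $\omega$ is the Fibonacci sequence, every extended $k$ satisfies $F_A(k)=F_B(k)$. For non-conjugate loops, a bounded interval therefore contains only finitely many extended wave vectors.
\end{enumerate}}

\subsection{Band structure}

Consider first a conjugate pair, and put $\rho=\tan(ka/2)/\tan(kb/2)$. Equation (\ref{F}) gives
\begin{equation}
F_A=m^2+n^2+mn\Big(\rho+\frac1\rho\Big)=\frac{(m\rho+n)(n\rho+m)}{\rho}.
\label{Fc}
\end{equation}
This is symmetric in $m$ and $n$, so $F_A=F_B=F$. By (\ref{comm}) the two matrices commute at all $k$.

\vskip .2in
Where $F>0$, put $Y=\sqrt F$. Since $C_X^2+Y^2=S_X^2$, we may define a real phase by $e^{i\theta_X}=(C_X+iY)/S_X$. Then
\begin{equation}
\mathbf M_X=\begin{pmatrix}\cos\theta_X&Y^{-1}\sin\theta_X\\-Y\sin\theta_X&\cos\theta_X\end{pmatrix}.
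\label{rot}
\end{equation}
The product $P_N$ has the same form, with the angle $\Theta_N=N_A\theta_A+N_B\theta_B$, where $N_A$ and $N_B$ count the two kinds of loops among the first $N$. The initial vector $(1,iY)$ gives $\psi_j=e^{i\Theta_j}$. This mode has unit intensity at every node, whatever the ordering.

\vskip .2in
For $n=0$ we have $F=m^2$, and there are no gaps. For $n\ge1$, Eq.~(\ref{Fc}) shows that the bands $F>0$ are given by
\begin{equation}
\rho>0\qquad\text{or}\qquad -\frac mn<\rho<-\frac nm .
\label{bands}
\end{equation}
They always include $0<k<\pi/\max(a,b)$. As an example take $A=(a,a,2a)$ and $B=(a,2a,2a)$. With $c=\cos ka$,
\begin{equation}
F=\frac{(3c+1)(3c+2)}{c(1+c)},\qquad \cos\theta_A=\frac{6c^2-1}{4c+1},\qquad\cos\theta_B=\frac{3c^2-1}{c+1}.
\end{equation}
The two loops have different dispersion relations but the same bands, namely $c>0$ and $-2/3<c<-1/3$.

\vskip .2in
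For irrational $a/b$ the fraction $p$ of the $k$ axis covered by (\ref{bands}) follows from equidistribution of the two phases, as in Ref.~\cite{bb}. The two tangents are distributed as independent Cauchy variables, and the logarithm of the modulus of each has density $1/(\pi\cosh u)$. By convolution, $u=\ln|\rho|$ has density $2u/(\pi^2\sinh u)$. The sign of $\rho$ is independent of $u$ and takes each value with probability $1/2$. Hence
\begin{equation}
p=\frac12+\frac2{\pi^2}\int_0^{\ln(m/n)}\frac{u\,du}{\sinh u}>\frac12 .
\end{equation}

\vskip .2in
We now show that no other pair has $F_A\equiv F_B$. Assume that this identity holds and that $A\ne B$. Both sides are meromorphic, so we may set $k=i\kappa$ with $\kappa>0$, and $q=e^{-\kappa}$. For a finitely supported function $w$ of the length, define
\begin{equation}
c_w=\sum_a w(a)\sum_{l\ge1}q^{2la},\qquad s_w=\sum_a w(a)\sum_{l\ge1}q^{(2l-1)a}.
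\end{equation}
Expanding $\coth\kappa a$ and $1/\sinh\kappa a$ gives
\begin{equation}
F_X(i\kappa)=(\mu_X+2c_{m_X})^2-4s_{m_X}^2 .
\end{equation}
The limit $q\to0$ shows that $\mu_A=\mu_B$, and we call this number $\mu$. Put $\sigma=m_A+m_B$ and $\delta=m_A-m_B$. Then $\sigma\ge0$, $\sum_a\sigma(a)=2\mu$ and $\delta\not\equiv0$. Factoring the differences of squares, $F_A\equiv F_B$ becomes
\begin{equation}
(\mu+c_\sigma)\,c_\delta=s_\sigma s_\delta .
\label{key}
\end{equation}

All exponents here are non-negative integer combinations of finitely many positive lengths. Only finitely many terms therefore lie below any given exponent, whether or not the lengths are commensurate. The series converge absolutely for $0<q<1$. If the two sides of (\ref{key}) differed in some coefficient, the lowest such term would dominate their difference as $q\to0$. Thus (\ref{key}) holds coefficient by coefficient. In this form it makes sense with coefficients in any field.

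\vskip .1in
\noindent{\bf Lemma.} {\it Let $\sigma$ and $\delta$ be finitely supported functions of the length, with values in a field, and neither identically zero. Let $\mu$ be an element of that field, and suppose that (\ref{key}) holds. If $a$ is the least length with $\sigma(a)\ne0$, then $\sigma(a)=\mu$. In particular $\mu\ne0$.}

\vskip .1in
To prove this, let $a'$ be the least length with $\delta(a')\ne0$. The lowest term on the right of (\ref{key}) is $\sigma(a)\delta(a')q^{a+a'}$. If $\mu$ were zero, the lowest term on the left would have the larger exponent $2a+2a'$. So $\mu\ne0$, and the lowest term on the left is $\mu\delta(a')q^{2a'}$. Comparison gives $a'=a$ and $\sigma(a)=\mu$, as claimed.

\vskip .2in
We apply the Lemma twice. Over the rationals it gives $\sigma(a)=\mu$ for the shortest length $a$. Next, let $g$ and $h$ be the greatest common divisors of the values of $\sigma$ and of $\delta$. Then $g$ divides $\sigma(a)=\mu$. Dividing (\ref{key}) by $gh$, we find that the integers $\mu/g$, $\sigma/g$ and $\delta/h$ satisfy the same equation.

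Suppose that a prime $\ell$ divides $\mu/g$, and reduce this equation modulo $\ell$. Neither $\sigma/g$ nor $\delta/h$ reduces to zero, because the values of each have no common factor. But $\mu/g$ does reduce to zero. This contradicts the Lemma over the field with $\ell$ elements. Therefore $g=\mu$.

Every value of $\sigma$ is thus a non-negative multiple of $\mu$. The values sum to $2\mu$, and $\sigma(a)=\mu$. So exactly one further length $b$ is present, and $\sigma(b)=\mu$. Writing $m=m_A(a)$ and $n=m_A(b)$, we have $m+n=\mu$ and
\begin{equation}
m_B(a)=\mu-m=n,\qquad m_B(b)=\mu-n=m .
\end{equation}
Since $A\neq B$ we have $m\ne n$. Up to the naming of $a$ and $b$ this is (\ref{conj}), and part (i) is proved.

\vskip .2in
The classification extends to segments of unequal admittance, for which the $m_X(a)$ are non-negative real weights. If their ratios are rational, a common rescaling makes them integers. If the weights are arbitrary but the lengths are not all commensurate, the second use of the Lemma can be replaced as follows.

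Choose a length $b$ with $b/a$ irrational, and a $\mathbb Q$-linear function $\chi$ on the rational span of the lengths with $\chi(a)=0$ and $\chi(b)=1$. The map $\varphi(x)=x-t\chi(x)$ is additive. The substitution $q^x\to q^{\varphi(x)}$ therefore preserves (\ref{key}), provided that $\varphi$ is positive on all the lengths. Take $t$ just below the first positive value at which some length is sent to zero, avoiding the finitely many $t$ at which two lengths have the same image. The smallest image then belongs to a length $a''\ne a$, and the Lemma gives $\sigma(a'')=\mu$. The lengths $a$ and $a''$ exhaust the total weight $2\mu$, and we conclude as before.

\subsection{Transmission coefficient}

For a conjugate pair, Eqs.~(\ref{T}) and (\ref{rot}) give, throughout the bands,
\begin{equation}
T_N=\left[1+\frac{(F-1)^2}{4F}\sin^2(N_A\theta_A+N_B\theta_B)\right]^{-1}\ge\frac{4F}{(1+F)^2}.
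\end{equation}
In a gap we have $F<0$, which forces $\rho<0$. Since $|C_X|>|S_X|$ there, $C_X$ has the sign of $S_X+C_X$. By (\ref{Fc}),
\begin{equation}
(S_A+C_A)(S_B+C_B)=\frac{\rho F}{\tan^2(ka/2)}>0 .
\end{equation}
So $C_A$ and $C_B$ have a common sign $\epsilon$. The vector $(1,\epsilon\sqrt{-F})$ is an eigenvector of both matrices, and both eigenvalues have modulus $(|C_X|+\sqrt{-F})/|S_X|>1$. Hence $P_N$ grows exponentially, which completes part (ii).

\vskip .2in
We turn to part (iii). The argument is that of Breimesser and Pearson \cite{bp} and Remling \cite{remling}, in the form suited to reflection amplitudes. The link between integrated transmission and absolutely continuous spectrum is treated for tight binding chains in Ref.~\cite{bjlp}.

By (\ref{dn}), the admittance $y_j=J_j/(i\psi_j)$ obeys $y_{j-1}=\Phi_{\omega_j}(y_j)$, where
\begin{equation}
\Phi_X(y)=iC_X+\frac{S_X^2}{iC_X+y}.
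\end{equation}
With $R(y)=(1-y)/(1+y)$, the reflection amplitude is $r_N=R(\Phi_{\omega_1}\circ\cdots\circ\Phi_{\omega_N}(1))$. We need three properties of the maps $\Phi_X$ on the half plane ${\rm Re}\,y>0$.

\vskip .1in
(a) For real $k$, $\Phi_X$ is an automorphism of the half plane, and $\Phi_X^{-1}(y)=\overline{\Phi_X(\bar y)}$. Both facts can be read off from the formula. In particular $\Phi_X$ preserves the hyperbolic distance $d$.

\vskip .1in
(b) For ${\rm Im}\,k>0$, $\Phi_X$ maps the half plane into itself. Indeed, the matrix $W=i\left(\begin{smallmatrix}C_X&-S_X\\-S_X&C_X\end{smallmatrix}\right)$ has the orthogonal eigenvectors $(1,\pm1)$. Its eigenvalues $-i\sum_a m_X(a)\tan(ka/2)$ and $i\sum_a m_X(a)\cot(ka/2)$ have positive real parts. For $v=(1,\,iS_X/(iC_X+y))$ one has $\Phi_X(y)=v^\dagger Wv+y|v_2|^2$, whose real part is positive.

\vskip .1in
(c) For $k=i\kappa$ we have $\Phi_X(y)=\hat C-\hat S^2/(\hat C+y)$, with $\hat C=\sum_a m_X(a)\coth\kappa a$ and $\hat S=\sum_a m_X(a)/\sinh\kappa a$. Thus $|\Phi_X'|\le(\hat S/\hat C)^2\le1/3$ for both loops once $\kappa$ exceeds some $\kappa_0$. The map has bounded range, is increasing on the positive axis, and has the fixed point $Y_X=\sqrt{F_X(i\kappa)}>0$.

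\vskip .2in
Let $\xi$ be any infinite sequence of loops. By (c), $\Phi_{\xi_1}\circ\cdots\circ\Phi_{\xi_n}(y)$ converges for $k=i\kappa$, $\kappa>\kappa_0$, to a limit $y_\xi$ independent of $y$. The loops after the $n$th change this value by $O(3^{-n})$. By (b) and Vitali's theorem, $r_\xi=R(y_\xi)$ extends to an analytic function of modulus less than one on ${\rm Im}\,k>0$.

We use the following standard facts about such functions \cite{garnett}. They have boundary values at almost every real $k$. Two of them coincide if their boundary values agree on a set of positive measure. If a sequence of them converges to another such function on the ray $\kappa>\kappa_0$, then the boundary values converge weakly, that is, when integrated against any integrable function. (Any weak limit point has an analytic Poisson integral, which is determined by its values on the ray.)

\vskip .2in
Call $(\eta,\xi)$ a {\it limit configuration} of $\omega$ if there are nodes $n_j\to\infty$ from which the loops read to the left converge to $\eta$, and the loops read to the right converge to $\xi$. Let $\Sigma$ be the set of $k>0$ at which $|r_\omega(k)|<1$. We claim that every limit configuration satisfies
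\begin{equation}
r_\xi=\overline{r_\eta}\quad\text{almost everywhere on }\Sigma .
\label{refl}
\end{equation}

To see this, let $y^{(n)}$ be the admittance of the tail $\omega_{n+1}\omega_{n+2}\cdots$. The relation $y_\omega=\Phi_{\omega_1}\circ\cdots\circ\Phi_{\omega_n}(y^{(n)})$ holds for ${\rm Im}\,k>0$, and hence for the boundary values on $\Sigma$. Fix a constant $\zeta$ in the half plane, and put $z_n=\Phi_{\omega_n}\circ\cdots\circ\Phi_{\omega_1}(\bar\zeta)$. By (a),
\begin{equation}
d\big(y^{(n)},\overline{z_n}\big)=d(y_\omega,\zeta)\quad\text{almost everywhere on }\Sigma .
\end{equation}
The map $R$ commutes with conjugation, and $|R(y)-R(y')|\le d(y,y')$. On the part of $\Sigma$ where $d(y_\omega,\zeta)<\varepsilon$ we therefore have $|R(y^{(n)})-\overline{R(z_n)}|\le\varepsilon$.

Along $n_j$, properties (b) and (c) show that $R(y^{(n)})\to r_\xi$ and $R(z_n)\to r_\eta$ weakly. A pointwise bound survives weak limits, so $|r_\xi-\overline{r_\eta}|\le\varepsilon$ almost everywhere on that part of $\Sigma$. Countably many choices of $\zeta$ cover $\Sigma$, and $\varepsilon$ is arbitrary. This proves (\ref{refl}).

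\vskip .2in
We now use aperiodicity. For each $L$ there is a word of length $L$ that is followed in $\omega$ infinitely often by $A$ and infinitely often by $B$. Otherwise each sufficiently late loop would be determined by the preceding $L$ loops, and $\omega$ would be eventually periodic. A diagonal argument then gives two limit configurations $(\eta,\xi)$ and $(\eta,\xi')$, with the same $\eta$ and with $\xi_1=A$, $\xi_1'=B$. If $\Sigma$ had positive measure, (\ref{refl}) would force $y_\xi\equiv y_{\xi'}$.

This is impossible for non-conjugate loops. By part (i) and analyticity, there is a $\kappa>\kappa_0$ at which $Y_A\ne Y_B$. Consider the interval with these end points. By (c), $\Phi_A$ maps it into its third adjacent to $Y_A$, and $\Phi_B$ maps it into its third adjacent to $Y_B$. So $y_\xi(i\kappa)$ and $y_{\xi'}(i\kappa)$ lie in opposite thirds, and they differ.

Hence $|r_\omega|=1$ for almost every $k>0$. Since $r_N\to r_\omega$ weakly,
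\begin{equation}
\int_I|r_N|^2\,dk\ \ge\ 2\,{\rm Re}\int_I r_N\overline{r_\omega}\,dk-|I|\ \longrightarrow\ |I| .
\end{equation}
Together with $T_N=1-|r_N|^2\ge0$ this proves part (iii). By Fatou's lemma, the extended wave vectors of a non-conjugate pair have measure zero.

\vskip .2in
The same proof covers random arrays of any finite number of loop types. If the loops are drawn independently, each type with positive probability, then almost surely every finite word occurs infinitely often. For any two types $X$ and $X'$ we may then take $\eta=\xi=XXX\cdots$ and $\xi'=X'X'X'\cdots$, whose admittances are $Y_X$ and $Y_{X'}$. The integrated transmission therefore tends to zero unless all the types are pairwise conjugate. A non-equilateral loop has at most one conjugate. So a random array has bands in only two cases: it consists of one conjugate pair, or all its loops are equilateral with the same number of segments.

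\subsection{Isolated resonances of the Fibonacci array}

A set of measure zero could still be a Cantor set. We show that in the Fibonacci array the extended wave vectors of a non-conjugate pair are isolated.

The generations are $w_0=B$, $w_1=A$ and $w_{l+1}=w_lw_{l-1}$. Their transfer matrices obey $Q_{l+1}=Q_{l-1}Q_l$. The commutators $D_l=Q_{l+1}Q_l-Q_lQ_{l+1}$ satisfy $D_l=-D_{l-1}Q_l$, so (\ref{comm}) gives
\begin{equation}
\det D_l=-\left(\frac{F_A-F_B}{S_AS_B}\right)^2\quad\text{for all } l .
\label{inv}
\end{equation}
Up to a constant factor, this is the invariant of the trace map \cite{kkt}.

\vskip .2in
We also need the usual decomposition of initial stretches of the sequence. If $l_1>l_2>\dots>l_s\ge1$, with successive differences at least two, then $w_{l_1}w_{l_2}\cdots w_{l_s}$ is an initial stretch of $w_{l_1+1}$. Indeed, by induction $w_{l_2}\cdots w_{l_s}$ begins $w_{l_2+1}$, which begins $w_{l_1-1}$, and $w_{l_1}w_{l_1-1}=w_{l_1+1}$. Each product $Q_{l_s}\cdots Q_{l_1}$ of this kind is therefore one of the $P_N$.

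\vskip .2in
Let $k$ be extended, so that the $P_N$ are bounded. Along some subsequence the pair $(Q_l,Q_{l+1})$ converges to a pair $(U,V)$. Each of $U$ and $V$ is approximated by matrices $Q_l$ of arbitrarily large index. Every finite product of $U$ and $V$, in any order, is thus a limit of matrices $P_N$, and all these products obey one bound.

Their closure is a compact semigroup in $SL(2,\mathbb R)$. It is a group, because the inverse of a matrix with bounded powers and unit determinant is a limit of its positive powers. A compact subgroup of $SL(2,\mathbb R)$ preserves an inner product, so it consists of rotations and is commutative. Hence $UV=VU$, and (\ref{inv}) gives $F_A(k)=F_B(k)$.

For non-conjugate loops, $F_A-F_B$ is a non-zero meromorphic function by part (i). It has finitely many zeros in any bounded interval, and part (iv) follows. Conversely, Eq.~(\ref{rot}) shows that every $k$ with $F_A(k)=F_B(k)>0$ is extended.

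\vskip .2in
We can now place the findings of Ref.~\cite{sc}. There $A$ has $m$ segments of each of the lengths $a_1,a_2$, and $B$ has $n$ segments of each of the lengths $a_3,a_4$. At $(ka_1,ka_2,ka_3,ka_4)=(\pi/2,5\pi/2,\pi/6,29\pi/6)$ one has $C_A=C_B=0$, $F_A=4m^2$ and $F_B=16n^2$. This wave vector is extended exactly when $m=2n$, which is the condition found there for a periodic intensity. A loop with equally many segments of two different lengths has no conjugate. So no choice of parameters in that family turns the isolated modes into a band, except the uniform line $a_1=a_2$, $a_3=a_4$, $m=n$. Bands with internal scattering need unequal numbers of short and long segments, and hence at least three segments in each loop.

\section{Conclusion}

An aperiodic array of two waveguide loops has bands of extended modes exactly when the loops are conjugate. The bands, the modes and the transmission are then explicit, and the ordering enters only through the number of loops of each kind. For all other pairs the integrated transmission vanishes in the long-array limit, and in the Fibonacci case only isolated extended modes remain. The pair $(a,a,b)$, $(a,b,b)$ needs three identical cables per loop and no tuning of the lengths.

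Three cases are not settled here. They are loops separated by connecting segments, general deterministic orderings of three or more types of loops, and segments with commensurate lengths but irrational admittance ratios.

\end{document}
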